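\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{ourthm}{Theorem}
\newtheorem{ourcor}[ourthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\DeclareMathOperator{\vol}{vol}

\title{On the trace of random walks on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cover time is the sharp threshold for the trace of a random walk to be a spectral sparsifier of the base graph. Let $G$ be any connected graph whose maximal hitting time is negligible compared with its cover time $\tcov$. Then, with high probability, the Laplacian of the trace of a walk of length $(1+\eps)\tcov$ is bounded above and below by multiples of the Laplacian of $G$ whose ratio depends only on $\eps$. This holds whether or not edges are counted with multiplicity. Thus the trace inherits, up to constant factors, all relative cut sizes, normalized Laplacian eigenvalues and commute times of $G$. We also show that on every connected graph, after $t\ge\tcov$ steps, the relative spectral error of the trace with multiplicities is $O(\sqrt{\tcov/t})$. This is a matrix form of the blanket time theorem of Ding, Lee and Peres.
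\end{abstract}

\section{Introduction}
A random walk on a finite connected graph $G$ generates an increasing sequence of random subgraphs. Its \emph{trace} at time $t$ consists of the edges used in the first $t$ steps. The trace becomes connected and spanning when the last vertex is reached, and this moment is well understood on every graph. Aldous~\cite{Aldous} showed that it is concentrated around the \emph{cover time} $\tcov$ whenever the maximal hitting time $\thit$ is $o(\tcov)$. Ding, Lee and Peres~\cite{DLP} determined the order of $\tcov$ in terms of the Gaussian free field, and their work, together with that of Ding~\cite{Ding} and Zhai~\cite{Zhai}, gives its asymptotic value under Aldous's condition.

Much less is known about the graph that the walk has built by then. Frieze, Krivelevich, Michaeli and Peled~\cite{FKMP} proved that if the base graph is $G(n,p)$ with $p\ge C(\eps)\ln n/n$, then after $(1+\eps)n\ln n$ steps the trace is typically an expander, and they deduced that it is Hamiltonian and highly connected. They asked what happens on other base graphs, random or deterministic, and to what extent the trace resembles a random graph of the same density. Chen and Wang~\cite{CW} recently obtained expansion and Hamiltonicity when the base graph is an $(n,d,\lambda)$-graph with $d/\lambda\ge C(\eps)$. Related results concern dense quasirandom base graphs~\cite{BL}, small subgraphs of the trace~\cite{KM}, and the mixing time of the range of a walk on a torus~\cite{CS}. Each of these works relies on the particular geometry of its base graph.

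For arbitrary graphs, the closest earlier result concerns the degrees of the trace. Winkler and Zuckerman~\cite{WZ} conjectured that $O(\tcov)$ steps suffice for every vertex to be visited about as often as the stationary distribution predicts. Following progress by Kahn, Kim, Lov\'asz and Vu~\cite{KKLV}, this \emph{blanket time} conjecture was proved in~\cite{DLP}.

In this paper we determine when the trace acquires the expansion of its base graph, with no assumption on degrees, symmetry or mixing. We measure expansion by the Laplacian quadratic form, as in the theory of spectral sparsifiers~\cite{ST,SS}; this form records every cut and every effective resistance. Our main result is that after $(1+\eps)\tcov$ steps the forms of the trace and of the base graph are proportional up to a constant factor. So on every graph satisfying Aldous's condition, the trace passes from having an isolated vertex to being a spectral sparsifier within an arbitrarily small fraction of the cover time.

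Let us explain where the difficulty lies. Once all vertices have been visited about the right number of times, the trace can be squeezed between two graphs with independent edges. Together with the usual sampling bounds~\cite{Rud,SS}, this gives a sparsifier after $O(\thit\ln n)$ steps, which may exceed the cover time by a factor of order $\ln n$. A dimension-free sampling bound, in the spirit of van Handel~\cite{vH}, reduces this to a large multiple of $\tcov$. The same argument cannot reach $(1+\eps)\tcov$. At that time some vertices have received only a small fraction of their expected visits, and the independent sample found inside the trace is disconnected even when $G=K_n$. In~\cite{FKMP,CW} this obstacle is overcome by union bounds over vertex sets, which succeed because the base graph expands very strongly. On a general graph we need a different method.

\subsection{Notation and terminology}
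A \emph{network} is a finite connected simple graph $G=(V,E)$, $|V|\ge2$, with conductances $c_e>0$. An unweighted graph is a network with $c\equiv1$. We put $c_x=\sum_y c_{xy}$ and $m=\sum_ec_e$. The random walk starts at an arbitrary vertex $o$ and moves from $x$ to $y$ with probability $c_{xy}/c_x$. Let $\tau_{\mathrm{cov}}$ be the number of steps it takes to visit all vertices, let $\tcov$ be the maximum of $\E\tau_{\mathrm{cov}}$ over starting vertices, and let $\thit$ be the largest expected time to reach one vertex from another. Note that $1\le\thit\le\tcov$.

A \emph{weight} is a function $w\colon E\to[0,\infty)$, and we identify a multigraph with its edge multiplicities. The trace $\Gamma_t$ assigns to each edge the number of times it is traversed, in either direction, during the first $t$ steps. The \emph{simplified trace} is $\Gamma'_t=\min\{\Gamma_t,1\}$. Orient the edges arbitrarily, write $\nabla_ef=f(x)-f(y)$ for $e=xy$, and set
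\[
 \En_w(f,g)=\sum_e w_e\,\nabla_ef\,\nabla_eg,\qquad \En_w(f)=\En_w(f,f),\qquad \En=\En_c .
\]
We write $w\le w'$ for inequality on every edge, and $w\preceq w'$ if $\En_w(f)\le\En_{w'}(f)$ for all $f\colon V\to\mathbb R$. The latter is the positive semidefinite order on Laplacians. A \emph{Poisson sample} with mean $\mu$ is a random weight whose coordinates are independent Poisson variables with means $\mu_e$.

The letter $C$ denotes an absolute constant which may change between occurrences, while $C_0,C_1,\dots$ are fixed absolute constants. We write $x_+=\max\{x,0\}$. Asymptotic statements refer to an arbitrary sequence of networks and starting vertices, and \whp{} means with probability tending to $1$ along the sequence.

\subsection{Our results}
\begin{ourthm}\label{thm:main}
For every $\eps>0$ there is $a=a(\eps)>0$ such that the following holds for all networks. If $t\ge(1+\eps)\tcov$ and $t/\thit\to\infty$, then \whp{}
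\[
 a\,\frac tm\,c\ \preceq\ \Gamma_t\ \preceq\ C\,\frac tm\,c .
\]
\end{ourthm}

Under Aldous's condition the second assumption follows from the first, and the factor $1+\eps$ is best possible, since $\Gamma_t$ \whp{} has an isolated vertex when $t\le(1-\eps)\tcov$. The second assumption cannot be omitted in general: on a cycle, a walk of length $O(\tcov)$ misses a vertex with probability bounded away from zero. The minimum degree of the trace on $K_n$ shows that $a(\eps)$ must tend to $0$ with $\eps$.

The proof has four steps. We fix a nested sequence of nets of $G$ in the resistance metric, and first show that every point of each net is reached by many separate excursions from the preceding net. Second, we deduce bounds on effective resistances in the trace, after a small multiple of $G$ has been added to it. Third, we show that bounds of this kind pass in both directions between the trace and a model with conditionally independent edges. In that model we can sprinkle, and the last step shows that sprinkling turns the resistance bounds into a spectral bound and removes the added multiple of $G$.

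The conclusion remains true when multiplicities are forgotten.

\begin{ourthm}\label{thm:simple}
For every $\eps>0$ there is $a'=a'(\eps)>0$ such that the following holds. Let $G$ be a connected unweighted graph, let $t$ be as in Theorem~\ref{thm:main}, and put $p=\min\{1,t/m\}$. Then \whp{} $a'p\,c\preceq\Gamma'_t\preceq Cp\,c$.
\end{ourthm}

\begin{ourcor}\label{cor:inherit}
In the setting of Theorem~\ref{thm:simple}, the following hold simultaneously \whp{}, with implicit constants depending only on $\eps$.
\begin{enumerate}
\item[(a)] $\Gamma'_t$ contains a $\Theta(p)$ fraction of the edges of every cut of $G$.
\item[(b)] For every $i$, the $i$th eigenvalues of the normalized Laplacians of $\Gamma'_t$ and $G$ have the same order. In particular, the trace of a walk on an expander with arbitrary degrees is an expander.
\item[(c)] The commute time between any two vertices has the same order in $\Gamma'_t$ as in $G$, and so does the cover time.
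\end{enumerate}
\end{ourcor}

For longer walks the approximation becomes precise. The next statement has no hypothesis on the network or on $t$.

\begin{ourthm}\label{thm:blanket}
For every network, every $t\ge0$ and every $u\ge1$, with probability at least $1-e^{-u}$ all functions $f$ with $\En(f)=1$ satisfy
\[
 \Bigl|\sqrt{m\,\En_{\Gamma_t}(f)}-\sqrt t\,\Bigr|\le C\sqrt{\tcov+u\,\thit}\,.
\]
\end{ourthm}

Thus $O(\tcov/\delta^2)$ steps give $(1-\delta)c\preceq(m/t)\Gamma_t\preceq(1+\delta)c$ with probability $0.99$. Testing this on indicators of single vertices recovers the blanket time theorem.

Finally, we return to Hamiltonicity. The following consequence extends the results of~\cite{FKMP,CW} on walks of length $(1+\eps)n\ln n$ to irregular base graphs, whose cover time need not be close to $n\ln n$.

\begin{ourcor}\label{cor:ham}
For every $\eps>0$ and $K\ge1$ there is $\lambda>0$ with the following property. Let $G$ be a connected graph on $n\to\infty$ vertices whose maximum degree is at most $K$ times its minimum degree. Suppose that all eigenvalues of its transition matrix, apart from $1$, lie in $[-\lambda,\lambda]$. If $t\ge(1+\eps)\tcov$, then \whp{} $\Gamma'_t$ is Hamiltonian.
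\end{ourcor}

\subsection{Organization}
Section~\ref{sec:prelim} collects Gaussian inequalities and facts about the walk. Section~\ref{sec:sampling} contains a sampling theorem and the proof of Theorem~\ref{thm:blanket}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:simple} and the two corollaries in Section~\ref{sec:simple}. Some open questions appear in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}
We use three standard Gaussian inequalities. The first two can be found in~\cite{BLM}. The third is the noncommutative Khintchine inequality of Lust-Piquard; see~\cite[Section 9.8]{Pisier}. For a random number, vector or operator $X$ we write $\|X\|_{L^q}=(\E\|X\|^q)^{1/q}$, using the operator norm in the last case.

\begin{theorem}[Gaussian concentration]\label{thm:conc}
Let $F$ be an $L$-Lipschitz function of a standard Gaussian vector. Then $\operatorname{Var}F\le L^2$ and $\pr(F\ge\E F+y)\le e^{-y^2/2L^2}$ for $y\ge0$. Hence $\|F-\E F\|_{L^u}\le CL\sqrt u$ for $u\ge1$. This applies to the maximum and to the minimum of finitely many jointly Gaussian variables with variances at most $L^2$.
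\end{theorem}

\begin{theorem}[Sudakov]\label{thm:sudakov}
If $\xi_1,\dots,\xi_k$ are centred jointly Gaussian variables and $\E(\xi_i-\xi_j)^2\ge r$ for $i\ne j$, then $r\ln k\le C(\E\max_i\xi_i)^2$.
\end{theorem}

\begin{theorem}\label{thm:nck}
Let $U_i$ be real square matrices, let $g_i$ be independent standard Gaussians, and let $q\ge2$. Then
\[
 \Bigl\|\sum_i g_iU_i\Bigr\|_{L^q}\le C\sqrt q\,
 \max\Bigl\{\operatorname{tr}\Bigl[\Bigl(\sum_iU_iU_i^*\Bigr)^{q/2}\Bigr],\ \operatorname{tr}\Bigl[\Bigl(\sum_iU_i^*U_i\Bigr)^{q/2}\Bigr]\Bigr\}^{1/q}.
\]
\end{theorem}

We also note that for $x,y,D\ge0$,
\begin{equation}\label{eq:sqrt}
 |x^2-y^2|\le Dy+D^2\quad\Longrightarrow\quad|x-y|\le2D .
\end{equation}

\subsection{Resistance and the free field}
For background on electrical networks see~\cite{LP}. Let $w$ be a weight whose support is connected and spanning. The \emph{effective resistance} $R_w(x,A)$ between a vertex $x$ and a non-empty set $A$ is the least $R\ge0$ such that $f(x)^2\le R\,\En_w(f)$ for all $f$ vanishing on $A$. We omit the subscript when $w=c$. Put
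\[
 \sigma=\sqrt{\thit/m}.
\]
The commute time between $x$ and $y$ equals $2mR(x,y)$, so $R(x,y)\le\sigma^2$.

A \emph{free field} is a random function $\eta$ on $V$ with $\eta_o=0$ and density $\mathcal Z^{-1}e^{-\En(\eta)/2}$. It is centred Gaussian with $\E(\eta_x-\eta_y)^2=R(x,y)$. Given its values on a set $A\ni o$, it is Gaussian with variances $R(x,A)$. We write
\[
 M=\E\max_x\eta_x .
\]
A \emph{chain} is a sequence $\{o\}=A_0\subseteq A_1\subseteq\cdots$ of vertex sets, eventually equal to $V$, such that $|A_j|\le\exp(2^j)$ for all $j$.

\begin{lemma}\label{lem:chain}
There is a constant $C_1$ such that for every $s\ge M$ there is a chain with
\[
 R(x,A_j)\le r_j:=C_1s^22^{-j}\qquad\text{for all $x\in V$ and $j\ge0$},
\]
and with $A_j=\{o\}$ whenever $r_j\ge\sigma^2$.
\end{lemma}

\begin{proof}
Since $M\ge\E(\eta_x)_+=\sqrt{R(x,o)/2\pi}$, the bound for $j=0$ holds if $C_1\ge2\pi$. For $j\ge1$ let $A_j$ be a maximal superset of $A_{j-1}$ in which all pairwise resistances exceed $r_j$. Maximality gives the resistance bound, and Theorem~\ref{thm:sudakov} gives $\ln|A_j|\le2^j$ if $C_1$ is large enough.
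\end{proof}

\subsection{Properties of random walks}
We run the walk in continuous time, letting it jump from $x$ to $y$ at rate $c_{xy}$. This does not change the law of its sequence of steps. For $s\ge0$, stop it when it has spent time $s^2/2$ at $o$. Let $\ell^s_x$ be the time it has then spent at $x$, let $T_s$ be the number of steps taken, and let $N^s=\Gamma_{T_s}$.

The walk can be built from independent Poisson processes, one of rate $c_{xy}$ for each ordered pair of neighbours $(x,y)$. The clock of this process runs only while the walk is at $x$, and each of its points triggers a jump to $y$. Let $Z^s_e$ be the total number of points in $[0,s^2/2]$ of the two processes belonging to $e$. Then $Z^s$ is a Poisson sample with mean $s^2c$, and
\begin{equation}\label{eq:stack}
 \min_x2\ell^s_x\ge s_1^2\ \Longrightarrow\ N^s\ge Z^{s_1},\qquad
 \max_x2\ell^s_x\le s_2^2\ \Longrightarrow\ N^s\le Z^{s_2}.
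\end{equation}

\begin{lemma}\label{lem:time}
For $s\ge0$ and $u\ge1$, with probability at least $1-2e^{-u}$ we have $|\sqrt{T_s/m}-s|\le C\sigma\sqrt u$.
\end{lemma}

\begin{proof}
$T_s$ is the sum of a Poisson number, with mean $s^2c_o/2$, of independent copies of the number $L$ of steps in an excursion from $o$, and $\E L=2m/c_o$. The quantity $L^k/k!$ is at most the number of tuples $1\le i_1\le\dots\le i_k\le L$. Summing over $i_k,\dots,i_2$ in turn and using the Markov property gives $\E L^k\le k!\,(2\thit)^{k-1}\E L$. Therefore, for $|\theta|\le1/(4\thit)$,
\[
 \ln\E e^{\theta(T_s-ms^2)}\le ms^2\sum_{k\ge2}|\theta|^k(2\thit)^{k-1}\le4ms^2\thit\theta^2 .
\]
It follows that $|T_s/m-s^2|\le C(s\sigma\sqrt u+\sigma^2u)$ with probability at least $1-2e^{-u}$. Now apply~\eqref{eq:sqrt}.
\end{proof}

We shall twice use the Feynman--Kac formula, in the following form. Given $z\in[0,1]^E$ and $\lambda\in[0,\infty)^V$, consider the non-negative quadratic form
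\begin{equation}\label{eq:q}
 \mathcal Q(h)=\sum_x\lambda_xh_x^2+\sum_{e=xy}c_e\bigl(h_x^2+h_y^2-2z_eh_xh_y\bigr).
\end{equation}
Run the walk from $x$ until it reaches a non-empty set $A$. Denote its trace by $\omega$ and its time at $y$ by $\ell_y$, and put
\begin{equation}\label{eq:psi}
 \psi(x)=\E_x\Bigl[\prod_ez_e^{\omega_e}\,e^{-\sum_y\lambda_y\ell_y}\Bigr].
\end{equation}
Conditioning on the first jump shows that $\mathcal Q(\psi,h)=0$ for all $h$ vanishing on $A$. Hence $\psi$ minimizes $\mathcal Q$ among functions equal to $1$ on $A$.

Next we relate the trace to the free field. For $s\ge0$ define a random triple $(\varphi,\Pi,J)$ as follows.
\begin{itemize}
\item $\varphi-s$ is a free field.
\item Given $\varphi$, the multigraph $\Pi$ is a Poisson sample with means $2c_{xy}(\varphi_x\varphi_y)_+$.
\item Given $\varphi$ and $\Pi$, the multigraph $J$ is a uniformly random \emph{even} subgraph of $\Pi$, that is, a set of edges in which all degrees are even. Parallel edges are regarded as distinct when making this choice.
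\end{itemize}
The next lemma is essentially known. It combines the second Ray--Knight theorem~\cite{EKMRS} with its refinements for loops, signs and currents~\cite{LeJan,Lupu,LW,LST} and with the even subgraph construction of~\cite{GJ}. We give a direct proof of the form we need.

\begin{lemma}\label{lem:iso}
For $s>0$, the triple $(\varphi,\Pi,J)$ can be coupled with the walk and with a pair $(\eta,J^0)$ independent of the walk, so that $\eta$ is a free field, $J^0$ is a weight with $\E J^0_e\le2\sigma^2c_e$, and
\[
 \varphi^2=2\ell^s+\eta^2,\qquad J=N^s+J^0 .
\]
In this coupling $\varphi_x>0$ at every vertex visited by the stopped walk.
\end{lemma}

\begin{proof}
First let $s\ge0$, and write $b_e=c_e|\varphi_x\varphi_y|$ for $e=xy$. The pair $(\varphi,\Pi)$ has density
\[
 \mathcal Z^{-1}e^{-\sum_xc_x\varphi_x^2/2}\prod_ee^{-b_e}\frac{(2b_e)^{\Pi_e}}{\Pi_e!}
\]
on the set where the sign of $\varphi$ is constant on each component of $\Pi$. If $\Pi$ has $k$ components, then there are $2^{k-1}$ permitted choices of signs, and $\Pi$ has $2^{\sum_e\Pi_e-|V|+k}$ even subgraphs. Of these, $\prod_e\binom{\Pi_e}{J_e}$ have a given even vector of multiplicities $J$. Summing over the signs and then over $\Pi\ge J$, we find that $(|\varphi|,J)$ has density
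\[
 \mathcal Z^{-1}\,2^{|V|-1}\,\one_{\{J\text{ is even}\}}\,e^{-\sum_xc_x\varphi_x^2/2}\prod_e\frac{b_e^{J_e}}{J_e!}.
\]
Now $2^{|V|-1}\one_{\{J\text{ is even}\}}$ is the sum of $\prod_{e=xy}(\chi_x\chi_y)^{J_e}$ over all $\chi\in\{\pm1\}^V$ with $\chi_o=1$. With $\mathcal Q$ and $\psi$ as in~\eqref{eq:q} and~\eqref{eq:psi} for $A=\{o\}$, this gives
\[
 \Psi(s):=\E\Bigl[\prod_ez_e^{J_e}\,e^{-\sum_x\lambda_x\varphi_x^2/2}\Bigr]
 =\mathcal Z^{-1}\int_{h_o=s}e^{-\mathcal Q(h)/2}\,dh=e^{-s^2\mathcal Q(\psi)/2}\,\Psi(0),
\]
where the last step shifts $h$ by $s\psi$. On the other hand, the excursions of the walk from $o$ form a Poisson process, so
\[
 \E\Bigl[\prod_ez_e^{N^s_e}\,e^{-\sum_x\lambda_x\ell^s_x}\Bigr]
 =\exp\Bigl(-\frac{s^2}2\Bigl(\lambda_o+\sum_yc_{oy}(1-z_{oy}\psi(y))\Bigr)\Bigr)=e^{-s^2\mathcal Q(\psi)/2}.
\]
Let $(\eta,J^0)$ be independent of the walk and distributed as $(\varphi,J)$ is for $s=0$. We have shown that $(\varphi^2,J)$ has the law of $(2\ell^s+\eta^2,N^s+J^0)$, which yields the coupling. Also $\E J^0_e\le2c_e\E|\eta_x\eta_y|\le2\sigma^2c_e$. Finally, $N^s\le\Pi$, edges of $\Pi$ join vertices of the same sign, and $\varphi_o=s>0$.
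\end{proof}

The following bound is due to Zhai~\cite{Zhai}.

\begin{corollary}\label{cor:M}
$M\le\sqrt{\tcov/m}+C\sigma$. In particular $M^2\le C\tcov/m$.
\end{corollary}

\begin{proof}
Let $u\ge1$. If $s=M-\sigma\sqrt{2u}$ is positive, then $\pr(\tau_{\mathrm{cov}}\le T_s)\le\pr(\min\varphi>0)\le e^{-u}$, because $\E\min\varphi=s-M$. By Lemma~\ref{lem:time}, $\pr(\sqrt{\tau_{\mathrm{cov}}/m}<M-C\sigma\sqrt u)\le3e^{-u}$, and this is trivially true if $s\le0$. Integrate over $u$ and apply Jensen's inequality.
\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $u\ge1$, $D=\sqrt{(\tcov+u\thit)/m}$ and $s_\pm=(\sqrt{t/m}\pm CD)_+$ with $C$ large enough. Then $Z^{s_-}\le\Gamma_t\le Z^{s_+}$ with probability at least $1-Ce^{-u}$.
\end{corollary}

\begin{proof}
Let $s',s''=(\sqrt{t/m}\mp C\sigma\sqrt u)_+$. By Lemma~\ref{lem:time}, $N^{s'}\le\Gamma_t\le N^{s''}$ with probability at least $1-4e^{-u}$. For any $s>0$, Lemma~\ref{lem:iso} gives $|\sqrt{2\ell^s_x}-s|\le|\eta_x|+|\varphi_x-s|$. With probability at least $1-4e^{-u}$ this is at most $2M+2\sigma\sqrt{2u}\le CD$ for all $x$. Apply this and~\eqref{eq:stack} to $s'$ and $s''$.
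\end{proof}

\section{Sampling edges independently}\label{sec:sampling}
In this section we fix a chain $(A_j)$ and a weight $w$ with connected spanning support. For $y\in\mathbb R^E$ let $\|y\|_w=\sup\{|\En_y(f)|:\En_w(f)\le1\}$, and define
\[
 \kappa(w)=\max_{j\ge0}\ \max_{x\in A_{j+1}}2^jR_w(x,A_j).
\]

\begin{theorem}\label{thm:sampling}
Let $Z$ be a Poisson sample with mean $\mu$, let $u\ge1$, and put $\tau^2=\kappa(w)+u\max_{x,y}R_w(x,y)$. With probability at least $1-e^{-u}$,
\[
 \|Z-\mu\|_w\le C\bigl(\tau\|\mu\|_w^{1/2}+\tau^2\bigr).
\]
\end{theorem}

This is a form of Rudelson's inequality~\cite{Rud} with no logarithm of the dimension. The closest result we know is van Handel's~\cite[Section 7]{vH}. For us it is essential that $\kappa(w)$ is a maximum over scales and not a sum, since we will control the trace only one scale at a time. The proof uses blocks of doubly exponential size, as in~\cite{LHY}. The estimate for an off-diagonal block is related to the second-order Khintchine inequalities of~\cite{Tropp,BBH}.

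\subsection{Gaussian weights}
\begin{lemma}\label{lem:gauss}
For every weight $z$ and independent standard Gaussians $g_e$,
\[
 \E\bigl\|(g_e\sqrt{z_e})_{e}\bigr\|_w\le C\sqrt{\kappa(w)\|z\|_w}\,.
\]
\end{lemma}

\begin{proof}
Assume $\|z\|_w=1$ and write $\kappa=\kappa(w)$. We work in the space of functions vanishing at $o$, with inner product $\En_w$ and norm $|\cdot|$. Let $k_x$ represent evaluation at $x$, and put $v_e=k_x-k_y$ for $e=xy$. Then $\sum_ez_ev_ev_e^*$ has norm $1$, and we must bound the norm of $S=\sum_eg_e\sqrt{z_e}\,v_ev_e^*$.

Let $F_j$ be the orthogonal projection onto the functions vanishing on $A_j$, and let $Q_j=F_j-F_{j+1}$. The $Q_j$ are mutually orthogonal projections summing to the identity, $Q_j$ has rank at most $|A_{j+1}|$, and $|F_jk_x|^2=R_w(x,A_j)$. The function $(I-F_{j+1})f$ is the $w$-harmonic extension of $f|_{A_{j+1}}$, so $(I-F_{j+1})k_x$ is an average of the vectors $k_y$, $y\in A_{j+1}$, with respect to harmonic measure. Consequently,
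\begin{equation}\label{eq:hull}
 Q_jk_x\in\operatorname{conv}\{Q_jk_y:y\in A_{j+1}\}\qquad\text{for every }x\in V.
\end{equation}
This gives $|Q_jk_x|^2\le\kappa2^{-j}$ for all $x$. Summing over scales, $|F_jk_x|^2\le2\kappa2^{-j}$ and $|F_jv_e|^2\le8\kappa2^{-j}$.

Fix $j\ge0$ and $0\le k\le j+1$, and put $q=2^{j+1}$. We claim that
\begin{equation}\label{eq:strip}
 \|Q_jSF_{j+k}\|_{L^{2q}}\le C\sqrt\kappa\,2^{-k/4}.
\end{equation}
Let $a_e=Q_jv_e$ and $b_e=F_{j+k}v_e$. Their norms are at most $\alpha=(8\kappa2^{-j})^{1/2}$ and $\beta=2^{-k/2}\alpha$ respectively, and both $\sum z_ea_ea_e^*$ and $\sum z_eb_eb_e^*$ have norm at most $1$. Write
\[
 X=Q_jSF_{j+k}=\sum_eg_e\sqrt{z_e}\,a_eb_e^*,\qquad D=\|X\|_{L^{2q}},
\]
and let $Y$ be an independent copy of $X$. The operator $\E X^*X=\sum z_e|a_e|^2b_eb_e^*$ has norm at most $\alpha^2$. By rotation invariance of the pair $(X,Y)$, the operator $X^*X-Y^*Y$ has the same law as $X^*Y+Y^*X$. Jensen's inequality therefore gives
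\begin{equation}\label{eq:decouple}
 D^2=\|X^*X\|_{L^q}\le\alpha^2+2\|X^*Y\|_{L^q}.
\end{equation}

Condition on $Y$. Then $X^*Y=\sum_eg_eU_e$ with $U_e=\sqrt{z_e}\,b_e(Y^*a_e)^*$. Let $\zeta=\max_e|Y^*a_e|$. In the semidefinite order, $\sum U_eU_e^*$ is at most $\zeta^2I$ and $\sum U_e^*U_e$ is at most $\beta^2Y^*Y$. The two sums have the same trace, which is at most $e^q\beta^2\|Y\|^2$ because $Y$ has rank at most $e^q$. Hence both traces in Theorem~\ref{thm:nck} are at most $e^q\max\{\zeta,\beta\|Y\|\}^q$. Averaging over $Y$, we obtain
\[
 \|X^*Y\|_{L^q}\le C\sqrt q\,\bigl(\|\zeta\|_{L^q}+\beta D\bigr).
\]
For a fixed vector $h$, the centred Gaussian vector $Y^*h$ has $\E|Y^*h|^2=\sum z_e\langle a_e,h\rangle^2|b_e|^2\le\beta^2|h|^2$. So $\|Y^*h\|_{L^q}\le C\sqrt q\,\beta|h|$ by Theorem~\ref{thm:conc}. By~\eqref{eq:hull}, $\zeta\le2\max_{y\in A_{j+1}}|Y^*Q_jk_y|$, a maximum of at most $e^q$ terms, and thus $\|\zeta\|_{L^q}\le C\sqrt q\,\alpha\beta$. Substituting in~\eqref{eq:decouple} gives $D^2\le\alpha^2+Cq\alpha\beta+C\sqrt q\,\beta D$. Since $\beta\le\alpha$, we conclude that
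\[
 D^2\le C(\alpha^2+q\alpha\beta)\le C\kappa(2^{-j}+2^{-k/2}),
\]
which proves~\eqref{eq:strip}.

Let $\Lambda$ be the maximum of $2^{k/4}\|Q_jSF_{j+k}\|$ over all $j\ge0$ and $0\le k\le j+1$. By~\eqref{eq:strip} and Markov's inequality, for $y\ge2$,
\[
 \pr(\Lambda>Cy\sqrt\kappa)\le\sum_{j\ge0}(j+2)\,y^{-2^{j+2}}=O(y^{-4}),
\]
so $\E\Lambda\le C\sqrt\kappa$. Finally, let $|f|=1$ and $f_j=Q_jf$. We have
\[
 \langle f,Sf\rangle=\sum_j\langle f_j,Sf_j\rangle+2\sum_j\langle f_j,SF_{j+1}f\rangle,
 \qquad F_{j+1}f=\sum_{k=1}^jf_{j+k}+F_{2j+1}f .
\]
As $\sum_j|f_j||f_{j+k}|\le1$ for every $k$, it follows that
\[
 |\langle f,Sf\rangle|\le2\Lambda\sum_j\Bigl(\sum_{k=0}^j2^{-k/4}|f_j||f_{j+k}|+2^{-(j+1)/4}\Bigr)\le C\Lambda .\qedhere
\]
\end{proof}

\subsection{Poisson samples and long walks}
\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We symmetrize, as in~\cite{Rud}. Let $D=(\E\|Z-\mu\|_w^u)^{1/u}$, let $Z'$ be an independent copy of $Z$, and let $Y=Z+Z'$. Given $Y$, the differences $Z_e-Z'_e$ are independent, and each is a sum of $Y_e$ independent random signs. By Jensen's inequality we may first replace $\mu$ by $Z'$, and then replace the signs by Gaussians at the cost of a factor $\sqrt{\pi/2}$. Thus
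\[
 D\le C\bigl(\E\|(g_e\sqrt{Y_e})_e\|_w^u\bigr)^{1/u}.
\]
If $\En_w(f)\le1$ then $\sum_eY_e(\nabla_ef)^4\le\|Y\|_w\max_{x,y}R_w(x,y)$, and this bounds the square of the Lipschitz constant of the last norm as a function of $g$. Lemma~\ref{lem:gauss} and Theorem~\ref{thm:conc}, applied conditionally on $Y$, now give
\[
 D\le C\tau\bigl(\E\|Y\|_w^{u/2}\bigr)^{1/u}\le C\tau\,(2\|\mu\|_w+2D)^{1/2}.
\]
Hence $D\le C(\tau\|\mu\|_w^{1/2}+\tau^2)$. By Markov's inequality, $\pr(\|Z-\mu\|_w>eD)\le e^{-u}$.
\end{proof}

Take $w=c$ and the chain of Lemma~\ref{lem:chain} with $s=M$. Then a Poisson sample $Z$ with mean $\mu$ satisfies, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:samplec}
 \|Z-\mu\|_c\le C\bigl(\tau\|\mu\|_c^{1/2}+\tau^2\bigr),\qquad\text{where }\tau^2=M^2+u\sigma^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:blanket}]
Let $D$ and $s_\pm$ be as in Corollary~\ref{cor:sandwich}. In~\eqref{eq:samplec} we have $\tau\le CD$ by Corollary~\ref{cor:M}. So by~\eqref{eq:sqrt}, with probability at least $1-2e^{-u}$, every $f$ with $\En(f)=1$ satisfies $|\En_{Z^{s_\pm}}(f)^{1/2}-s_\pm|\le CD$ for both signs. Corollary~\ref{cor:sandwich} then gives the claimed bound with probability at least $1-Ce^{-u}$. Replacing $u$ by a constant multiple of $u$ removes the factor in front of $e^{-u}$.
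\end{proof}

\section{Walking past the cover time}\label{sec:main}
We prove the lower bound in Theorem~\ref{thm:main} in the following form.

\begin{theorem}\label{thm:core}
For every $0<\eps<1$ there is $a_0=a_0(\eps)>0$ such that if
\begin{equation}\label{eq:standing}
 M\le(1-\eps)s\qquad\text{and}\qquad s/\sigma\to\infty,
\end{equation}
then \whp{} $N^s\succeq a_0s^2c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:blanket} with $u=t/\thit$. For the lower bound we may assume $\eps\le1$. Put $s=(1-\eps/10)\sqrt{t/m}$, so that $s/\sigma\to\infty$. By Lemma~\ref{lem:time}, \whp{} $T_s\le t$ and hence $\Gamma_t\ge N^s$. By Corollary~\ref{cor:M},
\[
 M\le(1-\eps/4+o(1))\sqrt{t/m}\le(1-\eps/10)s .
\]
Apply Theorem~\ref{thm:core} with $\eps/10$ in place of $\eps$.
\end{proof}

For the rest of the section we assume~\eqref{eq:standing}, with $\eps$ fixed. We use the coupling of Lemma~\ref{lem:iso}, and the chain $(A_j)$ and numbers $r_j$ given by Lemma~\ref{lem:chain} for this $s$. Let $B_j=A_{j+1}\setminus A_j$, and let $j_0$ be the least $j$ with $B_j\ne\varnothing$. Since $r_{j_0+1}<\sigma^2$, we have $j_0\to\infty$.

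\subsection{Number of excursions}
We begin with an argument from~\cite{DLP}. A vertex chosen by looking only at the walk is independent of $\eta$, so $\eta$ is small there.

\begin{lemma}\label{lem:local}
With high probability, $\eps s/2<\varphi_x\le2s$ and $\ell^s_x>\eps^2s^2/16$ for all $x$.
\end{lemma}

\begin{proof}
The bounds on $\varphi$ follow from Theorem~\ref{thm:conc} and~\eqref{eq:standing}. If some vertex has $\ell_x^s\le\eps^2s^2/16$, let $X$ be the first such vertex in a fixed order. Given the walk, $|\eta_X|\le\eps s/4$ with probability at least $1-16\sigma^2/(\eps s)^2$. In that case $|\varphi_X|<\eps s/2$, which \whp{} does not occur.
\end{proof}

A vertex could accumulate all its time during a few excursions, and we must exclude this. An \emph{excursion from $A_j$} is a maximal time interval during which the walk is outside $A_j$. For $x\in B_j$, let $\nu_j(x)$ be the number of excursions from $A_j$ of the stopped walk which visit $x$.

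\begin{theorem}\label{thm:excursions}
There is $\gamma=\gamma(\eps)>0$ such that \whp{} $\nu_j(x)>\gamma2^j$ for all $j$ and all $x\in B_j$.
\end{theorem}

\begin{proof}
The idea is that if $\nu_j(x)$ is small, then resampling the walk between its visits to $x$ makes $|\varphi_x|$ small. We first show that this outcome has probability exponentially small in $2^j$, provided the field on $A_j$ is typical.

Define $h_j$ by $h_j(\varphi|_{A_j})=\E(\min\varphi\mid\varphi|_{A_j})$. These variables form a martingale with mean $s-M\ge\eps s$ and variance at most $\sigma^2$. By Doob's inequality they are \whp{} all at least $3\eps s/4$. Let $\mathcal G_j$ be the event that the stopped walk visits all of $A_j$ and that $h_j$, evaluated at the restriction of $(2\ell^s+\eta^2)^{1/2}$ to $A_j$, is at least $3\eps s/4$. By Lemma~\ref{lem:local}, \whp{} all the events $\mathcal G_j$ hold. On $\mathcal G_j$ this restriction equals $\varphi|_{A_j}$, by the last assertion of Lemma~\ref{lem:iso}. Given $\varphi|_{A_j}$, all variances are at most $r_j$, so Theorem~\ref{thm:conc} yields
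\begin{equation}\label{eq:cond}
 \pr\bigl(\mathcal G_j,\ \min\varphi\le\eps s/2\bigr)\le\exp\Bigl(-\frac{(\eps s/4)^2}{2r_j}\Bigr)=e^{-2\theta2^j},
 \qquad\theta:=\frac{\eps^2}{64C_1}.
\end{equation}

Set $I=\lceil2/\theta\rceil$, $\gamma=2^{-I-5}\eps^2/C_1$ and $n_j(k)=|\{y\in B_j:\nu_j(y)\le k\}|$. Suppose that $n_j(\gamma2^j)\ge1$ for some $j$. Since $n_j$ is bounded by $\exp(2^{j+1})$, one of the $I$ values $k=2^i\gamma2^j$, $0\le i<I$, satisfies
\begin{equation}\label{eq:doubling}
 n_j(k)\ge1\qquad\text{and}\qquad n_j(2k)\le e^{\theta2^j}n_j(k).
\end{equation}
Select the first pair $(j,k)$ of this form satisfying~\eqref{eq:doubling}, and then a vertex $X$ uniformly among the $n_j(k)$ vertices counted. The selection is independent of $\eta$. So the probability that the conclusion of the theorem fails is at most $o(1)+\sum_{j,k}\sum_{x\in B_j}p_{j,k,x}$, where
\[
 p_{j,k,x}=\pr\bigl((j,k,x)\text{ is selected},\ \mathcal G_j,\ |\eta_x|\le\eps s/4\bigr).
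\]

Fix $j,k,x$, and let $\mathcal A_x=\mathcal G_j\cap\{|\eta_x|\le\eps s/4,\ \nu_j(x)\le k\}$. Let $n^x$ be the number of vertices of $B_j$ which are visited by at most $k$ of those excursions from $A_j$ that avoid $x$. When $\nu_j(x)\le k$, we have $1\le n_j(k)\le n^x\le n_j(2k)$. Thus~\eqref{eq:doubling} gives
\begin{equation}\label{eq:select}
 p_{j,k,x}\le e^{\theta2^j}\,\E\bigl(\one_{\mathcal A_x}/n^x\bigr).
\end{equation}

In each excursion from $A_j$ that visits $x$, cut out the part between the first arrival at $x$ and the last departure from $x$. Let $\mathcal F_x$ be generated by $\eta$ and by what remains of the walk, with the places of the cuts marked. Both $\mathcal A_x$ and $n^x$ are $\mathcal F_x$-measurable. A walk started at $x$ makes a geometric number of returns to $x$ avoiding $A_j$, and then follows an independent path from $x$ to $A_j$. Moreover, our stopping rule depends only on the time spent at $o\in A_j$. Hence, given $\mathcal F_x$, each removed part spends expected time $R(x,A_j)\le r_j$ at $x$. By Markov's inequality, on $\mathcal A_x$ we have
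\[
 \ell_x^s\le2kr_j\le\eps^2s^2/16
\]
with conditional probability at least $1/2$, and then $|\varphi_x|<\eps s/2$. Using $n^x\ge n_j(k)$, we get
\[
 \E\Bigl(\frac{\one_{\mathcal A_x}}{n^x}\Bigr)\le2\,\E\Bigl(\one_{\{\mathcal G_j,\ \min\varphi\le\eps s/2\}}\frac{\one_{\{\nu_j(x)\le k\}}}{n_j(k)}\Bigr),
\]
where $0/0=0$. The fractions on the right sum to at most $1$ over $x\in B_j$. So~\eqref{eq:cond} and~\eqref{eq:select} give $\sum_xp_{j,k,x}\le2e^{-\theta2^j}$. The sum over the $I$ values of $k$ and over $j\ge j_0$ is $o(1)$.
\end{proof}

\begin{corollary}\label{cor:edgeconn}
With high probability, every cut of the multigraph $N^s$ has at least $\gamma2^{j_0}$ edges.
\end{corollary}

\begin{proof}
Let $S$ be a non-empty set not containing $o$, and let $j$ be least such that $S$ meets $A_{j+1}$, say in $x$. Then $S\cap A_j=\varnothing$, so every excursion from $A_j$ that visits $x$ enters $S$.
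\end{proof}

\subsection{Resistances in the trace}
Many paths from $x$ to $A_j$ need not give a small resistance, since the paths may be long. The next lemma shows that random walk paths do so, at least against test functions of bounded energy, and that the failure probability decays at any prescribed exponential rate.

\begin{lemma}\label{lem:paths}
For all $H,D>0$ there are $\xi>0$ and $K_0$ such that the following holds in every network. Let $A\ne\varnothing$, $x\notin A$, $r\ge\max_yR(y,A)$, and
\[
 \mathcal K=\{g:\ g|_A=0,\ g(x)=1,\ r\En(g)\le H\}.
\]
Let $\omega^1,\dots,\omega^K$ be the traces of $K\ge K_0$ independent walks from $x$, stopped on reaching $A$. Then with probability at least $1-e^{-DK}$, every $g\in\mathcal K$ satisfies $\sum_i\En_{\omega^i}(g)\ge\xi K$.
\end{lemma}

\begin{proof}
We may assume $\mathcal K\ne\varnothing$. We first prove two estimates for a single trace $\omega$ and a fixed $g\in\mathcal K$.

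\emph{The energy is rarely small.} We use an exponential change of variables of the kind introduced by Combes and Thomas~\cite{CT}. Let $\alpha>0$, and take $\lambda=0$ and $z_e=1/\cosh(\alpha\nabla_eg)$ in~\eqref{eq:q} and~\eqref{eq:psi}. Since $z_e\ge e^{-\alpha^2(\nabla_eg)^2/2}$,
\[
 \E e^{-\alpha^2\En_\omega(g)/2}\le\psi(x),\qquad
 \mathcal Q(\psi)\le\mathcal Q(1)=2\sum_ec_e(1-z_e)\le\alpha^2\En(g).
\]
Put $f=\psi e^{\alpha g}$. The function $\psi e^{2\alpha g}-\psi$ vanishes on $A$, so
\[
 \mathcal Q(\psi)=\mathcal Q(\psi,\psi e^{2\alpha g})
 =\sum_{e=yy'}c_e\bigl(f_y^2+f_{y'}^2-2z_e\cosh(\alpha\nabla_eg)f_yf_{y'}\bigr)=\En(f).
\]
As $f=1$ on $A$, we get $(f(x)-1)^2\le r\En(f)\le\alpha^2H$, and so $\psi(x)\le e^{-\alpha}(1+\alpha\sqrt H)$. Therefore
\begin{equation}\label{eq:smallenergy}
 \pr\bigl(\En_\omega(g)<2/\alpha^2\bigr)\le e^{1-\alpha}(1+\alpha\sqrt H).
\end{equation}

\emph{The gradient is rarely large.} Give the functions vanishing on $A$ the inner product $r\En$, with norm $|\cdot|$. Let $v_e$ represent the functional $\nabla_e$. Evaluation at a vertex has norm at most $1$, so $|v_e|\le2$. The vector $Y(\omega,g)=\sum_e\omega_e(\nabla_eg)v_e$ represents $\En_\omega(g,\cdot)$.

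Let $L_e$ be the total time the walk spends at the two ends of $e$. The time at any one vertex is dominated by an exponential variable of mean $r$, so $\E L_e\le2r$ and $\E L_e^2\le8r^2$. The variables $\Delta_e=\omega_e-c_eL_e$ are terminal values of compensated counting processes with no common jumps. They are therefore centred and uncorrelated, with $\E\Delta_e^2=c_e\E L_e$. Hence
\[
 \E\Bigl|\sum_e\Delta_e(\nabla_eg)v_e\Bigr|^2\le8r\En(g)\le8H .
\]
Testing against a unit vector and applying the Cauchy--Schwarz inequality gives
\[
 \E\Bigl|\sum_ec_eL_e(\nabla_eg)v_e\Bigr|^2\le\frac1r\sum_ec_e(\nabla_eg)^2\,\E L_e^2\le8H .
\]
Together these show that
\begin{equation}\label{eq:gradient}
 \E|Y(\omega,g)|^2\le32H .
\end{equation}

\emph{From one function to all.} Let $\delta=e^{-2D}/4$. By~\eqref{eq:smallenergy} and~\eqref{eq:gradient} there are $\alpha$ and $\Lambda$, depending only on $H$ and $D$, such that for each fixed $g\in\mathcal K$, with probability at least $1-\delta$,
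\begin{equation}\label{eq:success}
 \En_\omega(g)\ge2/\alpha^2\qquad\text{and}\qquad|Y(\omega,g)|\le\Lambda .
\end{equation}
In place of a union bound over $\mathcal K$ we use online gradient descent~\cite{Zink}. Fix $g_1\in\mathcal K$. Call round $i$ \emph{successful} if~\eqref{eq:success} holds for $(\omega^i,g_i)$. In that case let $g_{i+1}$ be the point of the closed convex set $\mathcal K$ nearest to $g_i-K^{-1/2}Y(\omega^i,g_i)$; otherwise let $g_{i+1}=g_i$. Since $g_i$ depends only on the earlier walks, the probability that at least $K/2$ rounds are unsuccessful is at most $2^K\delta^{K/2}=e^{-DK}$.

Now let $g\in\mathcal K$ be arbitrary. Projection onto $\mathcal K$ does not increase the distance to $g$, and $2\En_{\omega^i}(g_i,g_i-g)\ge\En_{\omega^i}(g_i)-\En_{\omega^i}(g)$. So in a successful round
\[
 |g_{i+1}-g|^2\le|g_i-g|^2-K^{-1/2}\bigl(2/\alpha^2-\En_{\omega^i}(g)\bigr)+\Lambda^2/K .
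\]
Sum over the successful rounds and use $|g_1-g|^2\le4H$. If there are at least $K/2$ of them, then
\[
 \sum_i\En_{\omega^i}(g)\ge K/\alpha^2-(4H+\Lambda^2)\sqrt K .
\]
This proves the lemma with $\xi=1/(2\alpha^2)$.
\end{proof}

\begin{theorem}\label{thm:resistance}
For every $\beta>0$ there is $\Theta=\Theta(\eps,\beta)>0$ such that \whp{} the following holds. For all $j$, all $x\in B_j$ and all $g$ vanishing on $A_j$,
\[
 2^jg(x)^2\le\Theta\,\En_{N^s}(g)+\beta s^2\En(g).
\]
\end{theorem}

\begin{proof}
Let $\xi$ be given by Lemma~\ref{lem:paths} for $H=C_1/\beta$ and $D=3/\gamma$. Fix $j$ and $x\in B_j$, and put $K=\lceil\gamma2^j\rceil$; this exceeds $K_0$ because $j_0\to\infty$. Let the walk run forever. In each of its first $K$ excursions from $A_j$ that visit $x$, take the part from the first arrival at $x$ until the return to $A_j$. By the strong Markov property these are independent walks, to which the lemma applies with $A=A_j$ and $r=r_j$. The probability that its conclusion fails for some $j$ and $x$ is at most
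\[
 \sum_{j\ge j_0}\exp(2^{j+1}-3\cdot2^j)=o(1).
\]
By Theorem~\ref{thm:excursions}, \whp{} all these parts belong to the stopped walk.

Assume both events hold. To check the inequality we may suppose that $g(x)=1$ and $\beta s^2\En(g)\le2^j$. Then $r_j\En(g)\le H$, so $\En_{N^s}(g)\ge\xi\gamma2^j$. Take $\Theta=1/(\xi\gamma)$.
\end{proof}

\subsection{Comparison with a Poisson model}
Let $P^s$ be the random multigraph which, given $\varphi$, is a Poisson sample with means $c_{xy}(\varphi_x\varphi_y)_+$. We do not claim that $P^s$ and $N^s$ are close in norm. It is enough that they are close on a single test function, chosen by looking at only one of them.

Let $\Phi\colon\mathbb R^V\to\mathbb R$ be a deterministic function, which may vary along the sequence of networks. Say that a random multigraph $W$ \emph{dominates} $\Phi$ if for every fixed $\delta>0$, \whp{}
\begin{equation}\label{eq:dominates}
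 \En_W(f)+\delta s^2\En(f)\ge\Phi(f)\qquad\text{for all }f .
\end{equation}

\begin{lemma}\label{lem:transfer}
$N^s$ dominates $\Phi$ if and only if $P^s$ does.
\end{lemma}

\begin{proof}
We show that both statements are equivalent to $J$ dominating $\Phi$. For each of the countably many multigraphs violating~\eqref{eq:dominates}, fix a function $f$ for which it fails, and call it the \emph{witness}.

Since $J\ge N^s$, if $N^s$ dominates $\Phi$ then so does $J$. Conversely, suppose $N^s$ violates~\eqref{eq:dominates} with witness $f$. As $J^0$ is independent of the walk, $\En_{J^0}(f)$ has conditional expectation at most $2\sigma^2\En(f)$. With conditional probability at least $1-4\sigma^2/(\delta s^2)$ it is at most $\delta s^2\En(f)/2$, and then $J$ violates~\eqref{eq:dominates} with $\delta/2$ in place of $\delta$. Thus if $J$ dominates $\Phi$, so does $N^s$.

To compare $J$ with $P^s$, let $k=\lfloor\gamma2^{j_0-1}\rfloor$, which tends to infinity. Since $\Pi\ge N^s$, Corollary~\ref{cor:edgeconn} shows that \whp{} $\Pi$ is $2k$-edge-connected. By the theorem of Tutte and Nash-Williams~\cite{Tutte,NW}, it then has $k$ edge-disjoint spanning trees. By Lemma~\ref{lem:local}, the conditional mean of $\Pi$ given $\varphi$ is \whp{} at most $8s^2c$. So~\eqref{eq:samplec} with $u=s^2/\sigma^2$ shows that \whp{} $\Pi\preceq Cs^2c$.

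Condition on a multigraph $\Pi$ with these two properties. Choose one of the $k$ trees, $T$, uniformly at random. Independently, let $P$ be a uniformly random subset of the edges of $\Pi$; this is a valid way of generating $P^s$. Every subset of $\Pi\setminus T$ extends to an even subgraph by adding edges of $T$ in exactly one way. Let $\tilde J$ be the even subgraph that agrees with $P$ outside $T$. For each value of $T$, it is uniform among all even subgraphs of $\Pi$. Hence $\tilde J$ has the conditional law of $J$, and it too is independent of $T$.

If $f$ is the witness of either $P$ or $\tilde J$, then $T$ is still uniform given that multigraph, so
\[
 |\En_P(f)-\En_{\tilde J}(f)|\le\En_T(f),\qquad \E_T\,\En_T(f)\le\En_\Pi(f)/k\le Cs^2\En(f)/k .
\]
By Markov's inequality, when one of $P,\tilde J$ violates~\eqref{eq:dominates}, the other violates it for $\delta/2$ with conditional probability at least $1-C/(\delta k)$.
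\end{proof}

\subsection{Sprinkling}
We now add a small independent sample to the Poisson model. This sample need not even be connected. However, its fluctuations are small when measured against the edges already present. Using one sample to bound the leverage scores for another is an idea from randomized linear algebra; see~\cite{CLMMPS}.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\Lambda$ be a large absolute constant and let $\beta=\eps^2/(16\Lambda)$. Put $s_0=(1-\eps/2)s$. Then~\eqref{eq:standing} holds for $s_0$ and $\eps/2$, so the preceding results apply to these parameters. Let $(A_j)$ now denote the chain for $s_0$, and let $\Theta=\Theta(\eps/2,\beta)$. Theorem~\ref{thm:resistance} implies that $N^{s_0}$ dominates
\[
 \Phi(f)=\Theta^{-1}\Bigl(\max\bigl\{2^jf(x)^2:\ j\ge0,\ x\in B_j,\ f|_{A_j}=0\bigr\}-\beta s_0^2\En(f)\Bigr),
\]
where an empty maximum is $0$. By Lemma~\ref{lem:transfer}, so does $P^{s_0}$. Taking $\delta=\beta/\Theta$ in~\eqref{eq:dominates}, we find that \whp{}
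\begin{equation}\label{eq:kappa}
 \kappa(W)\le1,\qquad\text{where }W=\Theta P^{s_0}+2\beta s^2c .
\end{equation}

Let $\varphi^0$ be the field defining $P^{s_0}$, and use $\varphi=\varphi^0+\eps s/2$ to define $P^s$. With high probability $\varphi^0$ is positive, and then $\varphi_x\varphi_y\ge\varphi^0_x\varphi^0_y+\eps^2s^2/4$ for all $x,y$. We can therefore couple the two models so that \whp{}
\[
 P^s\ge P^{s_0}+Z,
\]
where $Z$ is a Poisson sample with mean $\mu=\eps^2s^2c/4$, independent of $P^{s_0}$.

Condition on a value of $P^{s_0}$ satisfying~\eqref{eq:kappa}, and let $w=\Lambda W+\mu$. Then $\kappa(w)\le1/\Lambda$, $\|\mu\|_w\le1$, and all resistances $R_w(x,y)$ are at most $4\sigma^2/(\eps s)^2$. Apply Theorem~\ref{thm:sampling} with $u=(\eps s)^2/(4\Lambda\sigma^2)$, which tends to infinity. We have $\tau^2\le2/\Lambda$, so if $\Lambda$ is large enough then \whp{} $\|Z-\mu\|_w\le1/2$. On this event $\En_Z\ge\En_\mu-\frac12\En_w=\frac12\En_\mu-\frac\Lambda2\En_W$, that is,
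\[
 Z+\frac{\Lambda\Theta}2P^{s_0}\succeq\Bigl(\frac{\eps^2}8-\Lambda\beta\Bigr)s^2c=\frac{\eps^2}{16}s^2c .
\]
Hence \whp{} $P^s\succeq2a_0s^2c$, where $a_0=\eps^2/(32(1+\Lambda\Theta))$. So $P^s$ dominates the function $2a_0s^2\En$. By Lemma~\ref{lem:transfer}, now applied at $s$, so does $N^s$. Taking $\delta=a_0$ in~\eqref{eq:dominates} completes the proof.
\end{proof}

\section{The simplified trace and Hamiltonicity}\label{sec:simple}
In this section $c\equiv1$, the time $t$ is as in Theorem~\ref{thm:main}, and $b=t/m$. Corollary~\ref{cor:sandwich} with $u=t/\thit$ provides a constant $C_2\ge1$ and a Poisson sample $Z$, with mean $C_2b$ on each edge, such that \whp{}
\begin{equation}\label{eq:upper}
 \Gamma_t\le Z .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The upper bound follows from $\Gamma'_t\le c$, $\Gamma'_t\le\Gamma_t$ and Theorem~\ref{thm:main}. For the lower bound we show that edges of unusually high multiplicity contribute little to $Z$.

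Given $Z$, let $Y$ be a Poisson sample with mean $Z$. Two applications of~\eqref{eq:samplec} with $u=t/\thit$ show that \whp{} $Y\preceq C_3b\,c$. Let $\Lambda=\lceil2C_3/a\rceil$, with $a$ from Theorem~\ref{thm:main}, and let $k_0=K\max\{C_2b,1\}$, where $K\ge3$ is chosen below. Take an integer $k\ge k_0$ and put $h=\lfloor k/2\rfloor\ge k/3$. Comparing Poisson probabilities term by term,
\[
 \pr(Z_e\ge k)\le(C_2b/h)^{k-h}\,\pr(Z_e\ge h)\le(3/K)^{k/2}\,\pr(Z_e\ge h).
\]
A Poisson variable with mean $k/3$ equals $\Lambda k$ with probability at least $e^{-k/3}(3\Lambda)^{-\Lambda k}$, so
\[
 \pr(Y_e\ge\Lambda k)\ge e^{-k/3}(3\Lambda)^{-\Lambda k}\,\pr(Z_e\ge h).
\]
If $K=K(\Lambda)$ is large, then $\pr(Z_e\ge k)\le\pr(Y_e\ge\Lambda k)$ for all integers $k\ge k_0$. Put $\hat Z_e=Z_e\one_{\{Z_e\ge k_0\}}$. We have shown that $\Lambda\hat Z_e$ is stochastically dominated by $Y_e$. Both $\hat Z$ and $Y$ have independent coordinates, and hence \whp{} $\hat Z\preceq(a/2)b\,c$.

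By~\eqref{eq:upper}, \whp{} $\Gamma_t\le k_0\Gamma'_t+\hat Z$. Theorem~\ref{thm:main} now gives $k_0\Gamma'_t\succeq(a/2)b\,c$, and $b/k_0\ge p/(KC_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inherit}]
For (a), test Theorem~\ref{thm:simple} on indicator functions. In particular all degrees, and the number of edges, are multiplied by $\Theta(p)$. The Rayleigh quotient of any function for the normalized Laplacian thus changes by a bounded factor, and (b) follows from the min--max principle. All effective resistances are multiplied by $\Theta(1/p)$, so commute times keep their order. By the Sudakov--Fernique comparison inequality~\cite{BLM}, $M^2$ is also multiplied by $\Theta(1/p)$. Since $\tcov=\Theta(mM^2)$ for every connected graph~\cite{DLP}, this proves (c).
\end{proof}

For Hamiltonicity we follow Chen and Wang~\cite{CW} in using a criterion of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov.

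\begin{theorem}[\cite{DMMPS}]\label{thm:dmmps}
There is $C_0\ge2$ such that a graph on $n\ge3$ vertices is Hamiltonian whenever every set $S$ of size at most $n/(2C_0)$ has at least $C_0|S|$ neighbours outside $S$, and any two disjoint sets of size at least $n/(2C_0)$ are joined by an edge.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
Let $d$ be the minimum degree, let $\delta\le1/(2C_0)$ be small in terms of $\eps$ and $K$, and put $\lambda=\delta^2/(2K^2)$. The spectral gap gives $R(x,y)\le2/((1-\lambda)d)\le4/d$, so $\thit\le4Kn$. By Feige's theorem~\cite{Feige}, $\tcov\ge(1-o(1))n\ln n$. Hence Theorem~\ref{thm:main} applies, and $bd\ge2\ln n/K$ for large $n$. Let $\vol(S)$ be the sum of the degrees in $S$, and let $e(S,T)$ count adjacent pairs in $S\times T$. The expander mixing lemma states that
\[
 \Bigl|e(S,T)-\frac{\vol(S)\vol(T)}{2m}\Bigr|\le\lambda\sqrt{\vol(S)\vol(T)} .
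\]

Suppose $1\le|S|\le\delta n$ and $|T|\le C_0|S|$. Then $e(S,T)\le2K^2C_0\delta\,d|S|$. The case $T=S$ shows that at least $d|S|/2$ edges of $G$ leave $S$. So \whp{}, for all such $S$, at least $abd|S|/2$ edges of $\Gamma_t$ leave $S$. For fixed disjoint $S$ and $T$, the probability that $Z$ has this many edges between them is at most
\[
 \bigl(4eC_2K^2C_0\delta/a\bigr)^{abd|S|/2}\le n^{-(C_0+3)|S|},
\]
provided $\delta$ is small enough. By~\eqref{eq:upper} and a union bound, \whp{} every $S$ of size at most $\delta n$ has at least $C_0|S|$ outside neighbours in the trace.

If $S$ and $T$ are disjoint and both have size at least $\delta n$, then $e(S,T)\ge\delta^2dn/(2K)$. Take $s$ as in the proof of Theorem~\ref{thm:main}. Lemma~\ref{lem:local} and~\eqref{eq:stack} show that \whp{} $\Gamma_t$ contains a Poisson sample with mean $\Omega(b)$ on each edge. This sample has no edge between $S$ and $T$ with probability $e^{-\Omega(n\ln n)}$, so \whp{} the trace joins all such pairs. In particular, a set of size between $\delta n$ and $n/(2C_0)$ has at least $n/2$ outside neighbours. Theorem~\ref{thm:dmmps} now applies.
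\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Theorem~\ref{thm:main} locates the time at which the trace becomes a sparsifier, but it does not determine the quality of the approximation. Our proof gives only $a(\eps)=\exp(-O(\eps^{-2}))$, the loss coming from the choice of $k$ in Theorem~\ref{thm:excursions}. Since the field $\varphi$ ranges essentially between $s-M$ and $s+M$, one may ask whether, when $\thit=o(\tcov)$, the right-hand side of Theorem~\ref{thm:blanket} can be replaced \whp{} by $(1+o(1))\sqrt{\tcov}$. This would allow $a(\eps)$ of order $\eps^2$.

When $\thit$ and $\tcov$ have the same order, the time of covering is not concentrated, and the natural question concerns the random time $\tau_{\mathrm{cov}}+\eps\tcov$. Is it true that for all $\eps,\delta>0$ there is $a>0$ such that, on every network, the trace at that time satisfies $\Gamma\succeq a(\tcov/m)c$ with probability at least $1-\delta$? Our comparison with the Poisson model does not cover this case.

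Finally, Lemma~\ref{lem:transfer} transfers properties whose failure is certified by one test function. Hamiltonicity is not of this kind. It would be interesting to know for which base graphs a spanning structure in $P^s$ guarantees one in the trace of a slightly longer walk. The hypercube is a natural first case.

\end{document}
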